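\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ree}{\operatorname{Re}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Large dispersion by energy estimates]{Large dispersion and attractors: a proof by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the results of Kostianko, Titi and Zelik on the large dispersion limit of the 1D complex Ginzburg--Landau and Kuramoto--Sivashinsky equations. For the latter, a combination of the KdV energy and momentum is a strict Lyapunov function on a ball whose radius is proportional to the dispersion coefficient. One identity for this function replaces averaging, exponential dichotomies, the implicit function theorem and the existence theory of travelling waves, and it gives a sharper statement. For the Ginzburg--Landau equations, the averaging theorem follows, in every $H^s$ with $s\ge1$, from one energy estimate with an explicit corrector.
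\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A large dispersive term makes the solutions of a dissipative equation oscillate rapidly. On bounded time intervals such oscillations are described by the method of averaging, see \cite{BM} for ODEs and \cite{EZ,HKM} for parabolic equations. Their effect on global attractors was determined by Kostianko, Titi and Zelik \cite{KTZ} for the $2\pi$-periodic problems
\begin{align}
u_t&=(1+iL)u_{xx}+\beta u-(1+i\omega)|u|^2u,\label{GL2}\\
u_t&=(1+i\gamma)u_{xx}+\beta u-(1+i\omega)|u|^2u+Lu_{xxx},\label{GL3}\\
u_t&=-u_{xxxx}-au_{xx}+uu_x+Lu_{xxx}.\label{KS}
\end{align}
Here $a,\gamma,\omega\in\R$ and $\beta\in\mathbb C$ are fixed and $L\ge1$. The unknown is complex in \eqref{GL2} and \eqref{GL3}, and real with zero mean in \eqref{KS}.

Our purpose is to simplify the proof of their main result, the description of the limit $L\to\infty$. It is spread over four statements of \cite[Section 4]{KTZ}, which we number as in the arXiv version of January 2016.

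\smallskip
{\bf Equations \eqref{GL2} and \eqref{GL3}} (Paradigms I and II; Theorem 4.4 and Corollary 4.5 there). Once the linear oscillations are removed, the solutions stay within $CL^{-1}e^{Kt}$ of those of an averaged equation in $H^s$, $s\ge1$. The attractors are bounded uniformly in $L$ and converge upper semicontinuously, in every $H^s$, to the attractor of that equation. See Theorem \ref{Taver} and Corollary \ref{Cconv} below.

\smallskip
{\bf Equation \eqref{KS}} (Paradigm III; Theorem 4.6 and Proposition 4.7 there). If $a\notin\{1,4,9,\dots\}$ and $L\ge L_0(R)$, no nonzero solution stays in the $L^2$-ball of radius $R$ for all $t\in\R$. For every $a>1$ the size of the attractor lies between two positive multiples of $L$. See Theorem \ref{TKS} and Proposition \ref{PKS} below. We obtain in addition that $L_0(R)$ grows at most linearly in $R$, which is optimal for $a>1$.

\smallskip
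The principal simplification concerns \eqref{KS}. In \cite{KTZ}, bounded solutions are excluded by averaging the equation, using the exponential dichotomy of the limit to show that they are $O(1/L)$, and then applying the implicit function theorem. The linear lower bound is deduced separately from Ogawa's theorem on travelling waves \cite{Og}. We use instead the identity
\begin{equation}\label{key}
\frac d{dt}\int\Big(\frac{u_x^2}2-\frac{au^2}2-\frac{u^3}{6L}\Big)dx
=-\int g^2\,dx-\frac1L\int uu_x\,g\,dx,
\end{equation}
where $g=u_{xxx}+au_x$. If $a\notin\{1,4,9,\dots\}$, the first term on the right dominates the second whenever $\|u\|_{L^2}\le cL$. Both assertions follow from this in a few lines. A small shift of the coefficient of $u^2$ extends the lower bound to all $a>1$.

For \eqref{GL2} and \eqref{GL3}, the proof in \cite{KTZ} follows \cite{EZ} and is written for $s=1$. It defines a corrector by an auxiliary parabolic problem, and bounds it by means of a Fourier expansion in the fast time, resolvent estimates and a second auxiliary problem. We take for the corrector a primitive of the oscillating term, and none of these steps is then needed.

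The tools are classical. The corrector is that of Krylov and Bogolyubov \cite{BM}, and the passage from trajectories to attractors is the usual one \cite{Ha}. Far more general Ginzburg--Landau equations are averaged in \cite{HKM}, without the rate $1/L$. Combinations of the KdV energy and momentum are familiar from stability theory \cite{Be}; for their role in dissipative perturbations of KdV see \cite{DG,EMR}. Proving instability with an indefinite function is the method of Lyapunov and Chetaev \cite{Ch}. What we have not seen elsewhere is the choice of the combination in \eqref{key}, for which the dissipation is a square, and its application to this problem. The upper bound for \eqref{KS} uses the background function of \cite{NST}, localized as in \cite{Go} and translated by an ODE as in \cite{CEES}. The finer estimates of \cite{BG,IKX}, which concern long spatial periods without dispersion, are not needed.

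Section \ref{s2} fixes the notation and lists the textbook facts that we use. No result of \cite{KTZ} is assumed. Section \ref{s3} constructs the attractors, and Section \ref{s4} proves the main result. For completeness, Section \ref{s5} recalls why the limit dynamics is finite-dimensional and, for \eqref{GL2}, gradient. We do not revisit the application of the theory of regular attractors in \cite[Section 5]{KTZ}, or the chaos for \eqref{GL3} that is quoted there from \cite{OTZ}.

\section{Preliminaries}\label{s2}

For $u=\sum_{n\in\Z}u_ne^{inx}$ we write
\[
\langle u\rangle=\frac1{2\pi}\int_{-\pi}^\pi u\,dx,\qquad
(u,v)=\langle u\bar v\rangle,\qquad
\|u\|_s^2=\sum_n(1+n^2)^s|u_n|^2.
\]
The last formula gives the norm of $H^s$. We put $H=H^0$ and $\|u\|=\|u\|_0$. In the case of \eqref{KS} all spaces consist of real functions with zero mean. Unless stated otherwise, constants $C$ and increasing functions $Q$ may depend on $a,\beta,\gamma,\omega$ and on the Sobolev exponents, but not on $L$.

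We use the standard interpolation and product inequalities
\begin{gather}
\|u\|_r\le\|u\|^{1-r/s}\|u\|_s^{r/s}\quad(0\le r\le s,\ s>0),\qquad
\|u\|_{L^\infty}^2\le C\|u\|\,\|u\|_1,\label{int}\\
\|uv\|_r\le C\big(\|u\|_{L^\infty}\|v\|_r+\|v\|_{L^\infty}\|u\|_r\big)\quad(r\ge0),\label{tame}\\
\|uv\|_r\le C\|u\|_s\|v\|_r\quad(0\le r\le s,\ s\ge1).\label{mult}
\end{gather}
We also use the basic existence theorem for attractors \cite[Chapter I, Theorem 1.1]{Te}. If a semigroup $S(t)$ of continuous maps of $H$ has a compact set that absorbs every bounded set, then it has a \emph{global attractor}. This is a compact set $\A$ such that $S(t)\A=\A$ for all $t\ge0$ and $\dist_H(S(t)\mathcal B,\A)\to0$ as $t\to\infty$ for every bounded $\mathcal B$. Here $\dist_H(X,Y)=\sup_{x\in X}\inf_{y\in Y}\|x-y\|$.

The two Ginzburg--Landau equations are treated together. Put $p=2$ and $\gamma=0$ for \eqref{GL2}, and $p=3$ for \eqref{GL3}. The formula
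\[
U(\tau)e^{inx}=e^{-in^p\tau}e^{inx}
\]
defines a $2\pi$-periodic group of isometries of every $H^s$. Let $B=(1+i\gamma)\partial_x^2+\beta$ and
\begin{gather*}
F(\tau,w)=-(1+i\omega)\,U(-\tau)\big(|U(\tau)w|^2\,U(\tau)w\big),\\
N(w)=\frac1{2\pi}\int_0^{2\pi}F(\tau,w)\,d\tau,\qquad
\Phi(\tau,w)=\int_0^\tau\big(F(\theta,w)-N(w)\big)\,d\theta.
\end{gather*}
The substitution $u(t)=U(Lt)w(t)$ turns \eqref{GL2} or \eqref{GL3} into
\begin{equation}\label{osc}
w_t=Bw+F(Lt,w),
\end{equation}
and the \emph{averaged equation} is
\begin{equation}\label{av}
v_t=Bv+N(v).
\end{equation}

\begin{lemma}\label{Lnon}
Let $G$ be any of the maps $F(\tau,\cdot)$, $N$, $\Phi(\tau,\cdot)$, and let $G'$ be its real derivative. Then, uniformly in $\tau\in\R$,
\begin{align}
\|G(w)\|_r&\le C\|w\|\,\|w\|_1\|w\|_r&&(r\ge0),\label{G1}\\
\|G'(w)h\|_r&\le C\|w\|_s^2\|h\|_r&&(0\le r\le s,\ s\ge1).\label{G2}
\end{align}
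The first two maps also satisfy $\Ree(G(w),w)\le-\|w\|^4$.
\end{lemma}

\begin{proof}
Since $U(\tau)$ is an isometry, \eqref{G1} for $F$ follows from \eqref{int} and \eqref{tame}, and \eqref{G2} from \eqref{mult}. Also $\Ree(F(\tau,w),w)=-\langle|U(\tau)w|^4\rangle\le-\|w\|^4$. Integration in $\tau$ gives the remaining claims. The function $\Phi$ is $2\pi$-periodic, so only $0\le\tau\le2\pi$ has to be considered.
\end{proof}

\section{Global attractors}\label{s3}

This section contains the a priori estimates. We write $A=-\partial_x^4-a\partial_x^2$. The eigenvalues $an^2-n^4$ of this operator do not exceed $a^2/4$.

\begin{proposition}\label{Pwp}
For initial data in $H^s$, $s\ge0$, each of the equations \eqref{osc}, \eqref{av} and \eqref{KS} has a unique global solution $w$. It is continuous in time with values in $H^s$, is smooth for $t>0$, and depends continuously in $H$ on $w(0)$. It satisfies
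\begin{align}
\|w(t)\|&\le e^{-t}\|w(0)\|+C&&\text{for \eqref{osc} and \eqref{av}},\label{L2GL}\\
\|w(t)\|&\le e^{a^2t/4}\|w(0)\|&&\text{for \eqref{KS}}.\label{L2KS}
\end{align}
Moreover, if $\|w\|\le R$ on $[0,t]$, then
\begin{gather}
\|w(t)\|_s^2\le e^{-t/2}\|w(0)\|_s^2+Q(R),\quad
\int_0^t\|w\|_{s+1}^2\le2\|w(0)\|_s^2+tQ(R),\label{Hs}\\
\|w(t)\|_k^2\le(1+t^{-k})Q(R),\qquad k=1,2,\dots\label{smooth}
\end{gather}
\end{proposition}

\begin{proof}
We derive the estimates for the Fourier--Galerkin approximations; existence and regularity follow from them in the usual way. For \eqref{osc} and \eqref{av}, Lemma \ref{Lnon} gives
\begin{gather*}
\tfrac12\tfrac d{dt}\|w\|^2\le\Ree\beta\,\|w\|^2-\|w\|^4\le C-\|w\|^2,\\
\tfrac12\tfrac d{dt}\|w\|_s^2+\|w\|_{s+1}^2\le C(1+\|w\|\,\|w\|_1)\|w\|_s^2.
\end{gather*}
For \eqref{KS}, the skew-symmetry of $\partial_x^3$ and \eqref{tame} give
\begin{gather*}
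\tfrac12\tfrac d{dt}\|w\|^2=(Aw,w)\le\tfrac14a^2\|w\|^2,\\
\tfrac12\tfrac d{dt}\|w\|_s^2+\tfrac12\|w\|_{s+2}^2\le C\|w\|^2+C\|w\|_1\|w\|_s\|w\|_{s+1}.
\end{gather*}
The first line of each pair proves \eqref{L2GL} and \eqref{L2KS}. Let $j=1$ in the first case and $j=2$ in the second. After interpolation between $H$ and $H^{s+j}$, the right side of the second line contains $\|w\|_{s+j}$ to a power at most $(2s+j)/(s+j)<2$. By Young's inequality,
\begin{equation}\label{basic}
\tfrac d{dt}\|w\|_s^2+\tfrac12\|w\|_{s+j}^2\le Q(\|w\|),
\end{equation}
which implies \eqref{Hs}. To get \eqref{smooth} for $t\le1$, take $s=k$, multiply by $t^k$ and integrate. Induction on $k\ge0$ then bounds both $t^k\|w(t)\|_k^2$ and $\int_0^t\theta^k\|w(\theta)\|_{k+1}^2d\theta$. For $t>1$, shift the origin of time.

Finally, the difference $h$ of two solutions satisfies
\[
\tfrac d{dt}\|h\|^2\le C\big(1+\|w_1\|_j^2+\|w_2\|_j^2\big)\|h\|^2.
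\]
For $j=1$ this follows from \eqref{G2} with $r=0$, $s=1$. For $j=2$ it follows from $(((w_1+w_2)h)_x,h)=\frac12\langle(w_1+w_2)_xh^2\rangle$. The coefficient is locally integrable in time by \eqref{basic} with $s=0$. This gives uniqueness in the class $C_tH\cap L^2_{t,\rm loc}H^j$ and continuous dependence.
\end{proof}

\begin{corollary}\label{CGL}
Each of the equations \eqref{GL2}, \eqref{GL3} has a global attractor $\A_{GL}(L)$, and the corresponding equation \eqref{av} has a global attractor $\widehat\A$. These sets are bounded in every $H^s$, uniformly in $L$.
\end{corollary}

\begin{proof}
We have $\|u(t)\|_s=\|w(t)\|_s$. By \eqref{L2GL} and \eqref{smooth}, for each $k\ge1$ a ball of $H^k$ with radius independent of $L$ absorbs all bounded subsets of $H$. This ball is compact in $H$. Hence the attractor exists and, being invariant, lies in the ball.
\end{proof}

For the Kuramoto--Sivashinsky equation the absorbing ball depends on $L$.

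\begin{proposition}\label{Pup}
The solutions of \eqref{KS} satisfy $\|u(t)\|\le e^{-t}\|u(0)\|+CL$. The equation has a global attractor $\A_{KS}(L)$, on which $\|u\|\le CL$.
\end{proposition}

\begin{proof}
Let $M=2+(a+1)^2/4$. Take a smooth function $\rho\ge0$ on the circle, with $\langle\rho\rangle=1$, supported in an arc of length $1/(2\pi M)$. Let $\phi$ be a periodic primitive of $2M(\rho-1)$. Given a solution $u$, define $y(t)$ by the globally Lipschitz ODE
\[
\dot y=-\tfrac12\big(u(t),\rho(\cdot-y)\big),\qquad y(0)=0,
\]
and put $r=\rho(\cdot-y)$, $\psi=\phi(\cdot-y)$. The norm $\|\psi\|$ is constant and $\langle u\rangle=0$, so
\begin{align*}
\tfrac12\tfrac d{dt}\|u-\psi\|^2
&=(Au,u)+\tfrac12(u^2,\psi_x)+\dot y\,(u,\psi_x)+(u,L\psi_{xxx}-A\psi)\\
&\le(Au,u)-M\|u\|^2+M\big[(u^2,r)-(u,r)^2\big]+CL\|u\|.
\end{align*}
The bracket is the variance of $u$ for the probability measure $r\,dx/2\pi$. It is at most the squared oscillation of $u$ on the supporting arc, and hence at most $\|u_x\|^2/M$ by the Cauchy--Schwarz inequality. Since $(Au,u)+\|u_x\|^2\le(M-2)\|u\|^2$, we obtain
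\[
\tfrac12\tfrac d{dt}\|u-\psi\|^2\le-2\|u\|^2+CL\|u\|\le-\|u-\psi\|^2+C'L^2.
\]
Gronwall's inequality gives the stated estimate. By \eqref{smooth} there is then a compact absorbing set, and the bound on the attractor follows from its invariance.
\end{proof}

\section{The limit $L\to\infty$}\label{s4}

We first treat the Ginzburg--Landau equations.

\begin{theorem}\label{Taver}
Let $s\ge1$, and let $w$ and $v$ solve \eqref{osc} and \eqref{av} with $w(0)=v(0)$ and $\|w(0)\|_s\le R$. Then
\[
\|w(t)-v(t)\|_s\le CL^{-1}e^{Kt},\qquad t\ge0,
\]
where $C$ and $K$ depend on $s$ and $R$ but not on $L$.
\end{theorem}

\begin{proof}
Constants in this proof may depend on $R$. By \eqref{L2GL} and \eqref{Hs},
\begin{equation}\label{apr}
\|w(t)\|_s+\|v(t)\|_s\le C,\qquad\int_0^t\|v\|_{s+1}^2\le C(1+t).
\end{equation}
Put $z=w-v-L^{-1}\Phi(Lt,v)$. Then $z(0)=0$. Since $\partial_\tau\Phi=F-N$, we have $z_t=Bz+f$ with
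\[
f=F(Lt,w)-F(Lt,v)+L^{-1}\big(B\Phi(Lt,v)-\Phi'(Lt,v)v_t\big).
\]
By \eqref{G1} and \eqref{av}, both $\|\Phi(Lt,v)\|_{s+1}$ and $\|v_t\|_{s-1}$ are at most $C\|v\|_{s+1}$. So \eqref{G2} with $r=s-1$ gives
\[
\|f\|_{s-1}\le C\|w-v\|_s+CL^{-1}\|v\|_{s+1}\le C\|z\|_s+CL^{-1}\|v\|_{s+1}.
\]
Taking the $H^s$ inner product of the equation for $z$ with $z$, we find
\begin{align*}
\tfrac12\tfrac d{dt}\|z\|_s^2
&\le-\|z\|_{s+1}^2+C\|z\|_s^2+\|f\|_{s-1}\|z\|_{s+1}\\
&\le C\|z\|_s^2+CL^{-2}\|v\|_{s+1}^2.
\end{align*}
Gronwall's inequality and \eqref{apr} yield $\|z(t)\|_s^2\le CL^{-2}(1+t)e^{Ct}$. As $\|\Phi(Lt,v)\|_s\le C$, the theorem follows.
\end{proof}

\begin{corollary}\label{Cconv}
For both equations \eqref{GL2}, \eqref{GL3} and every $s\ge0$,
\[
\lim_{L\to\infty}\dist_{H^s}\big(\A_{GL}(L),\widehat\A\,\big)=0.
\]
\end{corollary}

\begin{proof}
Let $\mathcal B$ be a ball of $H^1$ containing all the sets $\A_{GL}(L)$, and let $\widehat S(t)$ be the semigroup of \eqref{av}. Given $T>0$, choose $t_L\in[T,T+2\pi]$ with $Lt_L\in2\pi\Z$, so that $u(t_L)=w(t_L)$. Every point of $\A_{GL}(L)$ is of the form $u(t_L)$ with $u(0)\in\mathcal B$. Theorem \ref{Taver} with $s=1$ therefore gives
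\[
\dist_H\big(\A_{GL}(L),\widehat\A\,\big)\le CL^{-1}e^{K(T+2\pi)}+\sup_{t\ge T}\dist_H\big(\widehat S(t)\mathcal B,\widehat\A\,\big).
\]
Letting $L\to\infty$ and then $T\to\infty$ settles the case $s=0$. The general case follows from $\|h\|_s^2\le\|h\|\,\|h\|_{2s}$ and Corollary \ref{CGL}.
\end{proof}

The argument for the Kuramoto--Sivashinsky equation involves no averaging. For $\delta\ge0$ let
\begin{gather*}
E(u)=\frac12\|u_x\|^2-\frac{a-\delta}2\|u\|^2-\frac1{6L}\langle u^3\rangle,\\
m_n=\big(n^2-a+\delta\big)\big(n^2(n^2-a)+\delta\big).
\end{gather*}
Call $\delta$ \emph{admissible} if $m_n>0$ for all $n\ge1$. The value $\delta=0$ is admissible if $a\notin\{1,4,9,\dots\}$. For any $a$, all sufficiently small $\delta>0$ are admissible: both factors are positive if $n^2\ge a$, and both are negative for the finitely many $n\ge1$ with $n^2<a$.

\begin{lemma}\label{Lkey}
Let $\delta$ be admissible. There are $c,\sigma>0$ depending only on $a$ and $\delta$, and $\mu>0$ depending also on $L$, such that every smooth solution of \eqref{KS} satisfies
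\begin{equation}\label{ric}
\dot E-2\delta E\le-\sigma\|u_{xxx}\|^2\le-\mu E^2\qquad\text{whenever }\|u\|\le cL.
\end{equation}
In particular, if $E(u(t_0))<0$, then $\|u(t)\|>cL$ for some $t\ge t_0$.
\end{lemma}

\begin{proof}
With $h=u_{xx}+u^2/(2L)$, the equation reads $u_t=Au+Lh_x$, and $\dot E=-(h+(a-\delta)u,u_t)$. Since $(h,h_x)=(u,h_x)=0$, we may replace $u_t$ by $Au$ here. Thus
\[
\dot E=-\big(u_{xx}+(a-\delta)u,Au\big)-\frac1{2L}(u^2,Au).
\]
Subtracting $2\delta E$ and integrating the last term by parts, we get
\begin{equation}\label{id}
\dot E-2\delta E=-\sum_{n\ne0}m_n|u_n|^2-\frac1L(uu_x,u_{xxx}+au_x)+\frac\delta{3L}\langle u^3\rangle.
\end{equation}
For $\delta=0$ this is \eqref{key}.

Let $D=\|u_{xxx}\|$ and $\sigma=\frac12\inf_{n\ge1}m_n/n^6$. Then $\sigma>0$ because $m_n/n^6\to1$, and the sum in \eqref{id} is at least $2\sigma D^2$. As $u$ has zero mean and $\sum_{n\ne0}n^{-4}<4$,
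\[
\|u\|,\ \|u_x\|,\ \|u_{xx}\|\le D,\qquad\|u\|_{L^\infty},\ \|u_x\|_{L^\infty}\le2D.
\]
So the two cubic terms in \eqref{id} add up to at most $2(1+|a|+\delta)L^{-1}\|u\|D^2$. This proves the first inequality in \eqref{ric} with
\[
c=\frac\sigma{2(1+|a|+\delta)}.
\]
For $\|u\|\le cL$ we also have $\|u\|^2\le\|u_x\|^2\le\|u\|\,\|u_{xx}\|\le cLD$ and $|\langle u^3\rangle|\le2(cL)^2D$. Hence $|E|\le C(a,\delta)LD$, which is the second inequality.

Suppose that $E<0$ at time $t_0$ and that $\|u\|\le cL$ on $[t_0,\infty)$. By \eqref{ric}, $E$ decreases while it is negative, so it stays negative, and $\frac d{dt}(1/E)\ge\mu$ on $[t_0,\infty)$. This is impossible for the negative function $1/E$.
\end{proof}

\begin{theorem}\label{TKS}
Let $a\notin\{1,4,9,\dots\}$. There is $c=c(a)>0$ such that the only solution of \eqref{KS} defined for all $t\in\R$ and satisfying $\sup_{t\in\R}\|u(t)\|\le cL$ is $u\equiv0$. In particular, for $L\ge R/c$ no nonzero complete trajectory on $\A_{KS}(L)$ stays in the ball $\|u\|\le R$.
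\end{theorem}

\begin{proof}
Such a solution is smooth by Proposition \ref{Pwp}. Lemma \ref{Lkey} with $\delta=0$ shows that $E$ is nonnegative and nonincreasing on $\R$. If $E>0$ at some $t_0$, then $E>0$ and $\frac d{dt}(1/E)\ge\mu$ on $(-\infty,t_0]$, which is impossible for the positive function $1/E$. Hence $E\equiv0$. Now \eqref{ric} gives $u_{xxx}\equiv0$, and so $u\equiv0$.
\end{proof}

The same lemma gives the growth rate of the attractor, including the values $a=4,9,\dots$

\begin{proposition}\label{PKS}
Let $a>1$. There are $c,C>0$, depending only on $a$, such that
\[
cL\le\max_{u\in\A_{KS}(L)}\|u\|\le CL\qquad\text{for all }L\ge1.
\]
\end{proposition}

\begin{proof}
The upper bound is in Proposition \ref{Pup}. Fix an admissible $\delta\in(0,a-1)$ and take $c$ from Lemma \ref{Lkey}. For $0<\eta<cL$ let $u^\eta$ be the solution starting from $\eta\cos x$. Since
\[
E(\eta\cos x)=\tfrac14\eta^2(1-a+\delta)<0,
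\]
the lemma provides a time $t_\eta$ with $\|u^\eta(t_\eta)\|=cL$. By \eqref{L2KS}, $t_\eta\to\infty$ as $\eta\to0$. The initial data form a bounded set, so the distance from $u^\eta(t_\eta)$ to $\A_{KS}(L)$ tends to zero. This proves the lower bound.
\end{proof}

\begin{remark}
Since $0\in\A_{KS}(L)$, the diameter of the attractor is also comparable to $L$ for $a>1$. In that case the attractor carries nonzero complete trajectories with $\|u\|\le CL$, so the radius $cL$ in Theorem \ref{TKS} is optimal up to the constant.
\end{remark}

\section{Reduction to the gradient case}\label{s5}

The explicit form of $N$ has not been needed so far. It is what distinguishes the first two paradigms. The computation below is that of \cite{KTZ}, in condensed form.

\begin{proposition}
The attractor $\widehat\A$ consists of trigonometric polynomials of bounded degree. For $p=2$, a time-dependent rotation of each Fourier coefficient transforms the solutions of \eqref{av} into those of a gradient system.
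\end{proposition}

\begin{proof}
By definition, $N(v)_n=-(1+i\omega)\sum v_k\overline{v_l}v_m$, where the sum is over $k-l+m=n$ and $k^p-l^p+m^p=n^p$. Given the first condition, the second reads $(k-l)(m-l)=0$ for $p=2$, and $(k-l)(m-l)(k+m)=0$ for $p=3$. In both cases
\[
|N(v)_n|\le|1+i\omega|\,\|v\|^2\big(2|v_n|+|v_{-n}|\big).
\]
Along a complete trajectory on $\widehat\A$, the bounded function $P_n=|v_n|^2+|v_{-n}|^2$ therefore satisfies $\dot P_n\le2(C-n^2)P_n$ on $\R$. It follows that $P_n\equiv0$ when $n^2>C$.

For $p=2$, equation \eqref{av} is
\[
\dot v_n=b_n(t)v_n,\qquad b_n=\beta-n^2-(1+i\omega)\big(2\|v\|^2-|v_n|^2\big).
\]
Put $q_n=v_n\exp\big(-i\int_0^t\operatorname{Im}b_n\big)$. Then $|q_n|=|v_n|$ and
\[
\dot q_n=\big(\Ree\beta-n^2-2\|q\|^2+|q_n|^2\big)q_n.
\]
This is $\dot q=-\nabla\mathcal L(q)$ for the inner product $\Ree(\cdot,\cdot)$, with
\[
\mathcal L(q)=\frac12\sum_n(n^2-\Ree\beta)|q_n|^2+\frac12\|q\|^4-\frac14\sum_n|q_n|^4.\qedhere
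\]
\end{proof}

\end{document}
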